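\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wh}{\mathrm{Wh}}

\title{One-ended subgroups from mod 2 cycles\\ in Whitehead graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wilton proved that a one-ended hyperbolic graph of free groups with cyclic edge groups has a finitely generated one-ended subgroup of infinite index, unless it is a closed surface group. We give a short, elementary proof that uses no JSJ decomposition. The subgroup is detected by its second homology mod 2, in a finite cover built from the cycle space of a Whitehead graph.
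\end{abstract}

In a closed surface group, every subgroup of infinite index is free. Questions of Gromov and Whyte ask to what extent this property characterises surfaces; see \cite{Wil24} for the history. Here is one version.

\begin{question}\label{q}
Suppose that all finitely generated, infinite-index subgroups of a one-ended hyperbolic group are free. Is it virtually a surface group?
\end{question}

Our purpose is to give a simpler proof of the following answer to Question~\ref{q} for graphs of free groups.

\begin{theorem}[{Wilton \cite[Theorem 3]{Wil12}}]\label{t:main}
Suppose that a one-ended hyperbolic group $\Gamma$ is the fundamental group of a graph of free groups with cyclic edge groups. Unless $\Gamma$ is a closed surface group, it contains a finitely generated one-ended subgroup of infinite index.
\end{theorem}

The original proof starts from Bowditch's JSJ decomposition \cite{Bow}. If there is a rigid vertex, an analysis of small cut sets in Whitehead graphs shows that an edge space can be removed from a finite cover, supplied by Wise's subgroup separability theorem \cite{Wise}. A variant of Shenitzer's theorem then certifies one-endedness. If there is no rigid vertex, a separate argument uses 3-manifolds. Stronger theorems have been proved since, but those we know of build on this one. Wilton's construction of surface subgroups \cite{Wil18} applies the results of \cite{Wil12} to a relative JSJ decomposition, the computation of virtual second Betti numbers by Fruchter and Morales \cite{FM} relies on \cite{Wil18}, and the extension to cubulated hyperbolic groups \cite{Wil24} quotes the case treated here.

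We also remove an edge space from a finite cover, but we ask only that a non-zero 2-cycle mod 2 survives. This suffices to show that what remains is not free, and it can be arranged by linear algebra. The JSJ decomposition, rigidity, the separability theorem, Shenitzer's theorem and the 3-manifold argument are then all unnecessary. We assume only Bass--Serre theory \cite{Serre,SW}, the classical theorems of Marshall Hall, Grushko and Stallings, and two basic facts about cyclic subgroups of hyperbolic groups.

To state the main step, we need some notation. The edges of a graph are oriented; an edge $e$ has reverse $\bar e$, initial vertex $\iota e$ and terminal vertex $\tau e$. Let $G$ be a finite graph, possibly disconnected, let $S$ be a finite disjoint union of subdivided circles, and let $w:S\to G$ be an immersion of graphs. We write $S_e$ for the set of edges of $S$ that map to $e$, and say that $e$ is \emph{crossed} $|S_e|$ times.

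The \emph{Whitehead graph} $\Wh(x)$ at a vertex $x$ of $G$ has as vertices the edges $e$ with $\iota e=x$. Its edges are the vertices $y$ of $S$ with $w(y)=x$: such a $y$ joins $w(s)$ to $w(s')$, where $s$ and $s'$ are the two edges of $S$ that start at $y$. There are no loops, because $w$ is an immersion. The edges of $\Wh(x)$ incident at $e$ are the $\iota s$ with $s\in S_e$, so $e$ has valence $|S_e|$.

\begin{definition}
The immersion $w$ is \emph{taut} if every edge $e$ of $G$ is crossed at least twice, and deleting the vertex $e$ from $\Wh(\iota e)$ always leaves a connected graph.
\end{definition}

A finite cover $\widehat G\to G$ will always have the same degree over every component of $G$. Pulling back $w$ gives a cover $\widehat S\to S$ and an immersion $\widehat S\to\widehat G$. The components of $\widehat S$ are called \emph{elevations}, and the \emph{degree} of an elevation is the degree with which it covers a component of $S$.

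\begin{theorem}\label{t:local}
If $w$ is taut then there is a finite cover $\widehat G\to G$ whose elevations can be coloured red and blue in such a way that:
\begin{enumerate}
\item the red elevations together cross each edge of $\widehat G$ an even number of times;
\item exactly half of the preimages of each vertex of $S$ are red;
\item if some edge of $G$ is crossed at least three times, then some edge of $\widehat G$ is crossed by elevations of both colours.
\end{enumerate}
\end{theorem}

The first property will provide a 2-cycle, the second will allow us to glue, and the third will ensure infinite index.

Several ideas below come from earlier work. Second homology, with rational coefficients, was used to find surface subgroups by Calegari \cite{Cal} and Gordon--Wilton \cite{GW}. Assembling cycles or other pieces of Whitehead graphs subject to matching conditions is the method of \cite{KW,KO,Wil18}; the new point here is that, if one uses \emph{all} mod 2 cycles once each, the matching conditions hold automatically. This was suggested by Bowen's periodic approximation of invariant measures for free groups \cite{Bowen}, and by the residual finiteness of finitely presented modules over $(\Z/p)[F]$ for $F$ free, which Garrido and Jaikin-Zapirain use to detect free factors \cite{GJ}. Lemmas \ref{l:wise} and \ref{l:taut} are essentially due to Wise and Whitehead respectively, and we include their proofs.

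\section{Graphs of spaces with one cylinder}\label{s:cyl}

We first reduce to a splitting with a single edge. Groups act on trees without inversions.

\begin{lemma}\label{l:index}
Let a finitely generated group act on a tree $T$ with one orbit of edges and no global fixed point. Then any subgroup that preserves a proper subtree has infinite index.
\end{lemma}
\begin{proof}
Some element acts hyperbolically, so every edge of $T$ lies on the axis of a hyperbolic element. A subgroup of finite index contains a positive power of each of these elements, so any subtree that it preserves contains every edge.
\end{proof}

\begin{definition}
Let $G$ be a finite graph whose vertices have valence at least two, let $S=S_+\sqcup S_-$ be a pair of oriented, subdivided circles, and let $w:S\to G$ be an immersion. Form $X$ by attaching the ends of a cylinder $S^1\times[-1,1]$ to $G$ along $w|_{S_+}$ and $w|_{S_-}$. If $X$ is connected, we call it a \emph{cylinder complex}.
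\end{definition}

Thus $X$ is a graph of spaces with one edge and one or two vertices. We regard a cylinder as an arc joining its two ends, together with one 2-cell.

\begin{lemma}\label{l:reduce}
A group $\Gamma$ as in Theorem \ref{t:main} either has a finitely generated non-free subgroup of infinite index, or is the fundamental group of a cylinder complex.
\end{lemma}
\begin{proof}
Since $\Gamma$ is not free, it fixes no vertex of the given Bass--Serre tree. Pass to the minimal invariant subtree and collapse all but one orbit of edges. This gives a non-trivial splitting $A*_CB$ or $A*_C$ with $C$ cyclic, and $C$ is infinite because $\Gamma$ is one-ended. The vertex groups are finitely generated, since $\Gamma$ and $C$ are, and they have infinite index by Lemma \ref{l:index}. If one of them is not free, we are done. Otherwise, represent them by roses, and the two images of a generator of $C$ by immersed circles.
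\end{proof}

Next we describe covers. Given an immersion $w:S\to G$, let $F$ be the free group generated by the edges of $G$, with $\bar e=e^{-1}$. A finite right $F$-set $\Omega$ defines a cover $\widehat G$, with a vertex $(x,\omega)$ for each vertex $x$ of $G$ and each $\omega\in\Omega$, and an edge
\[
(e,\omega)\quad\text{from}\quad(\iota e,\omega)\quad\text{to}\quad(\tau e,\omega\cdot e)
\]
for each edge $e$ of $G$. Every finite cover arises in this way. Likewise, $\widehat S$ has vertices $(y,\omega)$, and edges $(s,\omega)$ from $(\iota s,\omega)$ to $(\tau s,\omega\cdot w(s))$. The edge $(s,\omega)$ maps to $(w(s),\omega)$.

In a cylinder complex $X$, the circles $S_\pm$ spell cyclically reduced words $u_\pm\in F$. The elevations of $S_\pm$ correspond to the cycles of $u_\pm$ on $\Omega$, and the degree of an elevation is the length of the cycle. Suppose that the elevations of $S_+$ are paired bijectively with those of $S_-$, preserving degrees. Attaching one cylinder to $\widehat G$ for each pair then produces a finite cover $\widehat X\to X$, possibly disconnected.

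Hyperbolicity is needed only to find such a pairing. Call elements $u,v$ of a free group \emph{independent} if $u^p$ is not conjugate to $v^q$ for any non-zero integers $p,q$.

\begin{lemma}\label{l:indep}
If $X$ is a cylinder complex and $\pi_1X$ is hyperbolic, then $u_+$ and $u_-$ are independent in $F$.
\end{lemma}
\begin{proof}
Otherwise, some $u_+^p$ is a cyclic permutation of some $u_-^q$, so the corresponding loops are freely homotopic in $G$. Then $G$ is connected, and $\pi_1X$ is an HNN extension of $\pi_1G$. If $c$ generates an edge group, a suitable stable letter $t$ satisfies $tc^qt^{-1}=c^p$. In a hyperbolic group, an infinite cyclic subgroup is undistorted and has finite index in its centraliser \cite[Corollary III.$\Gamma$.3.10]{BH}. The first fact gives $|p|=|q|$, so $t^2$ centralises $c^p$. The second then puts a positive power of $t$ in $\langle c\rangle$. This is impossible, as there is a homomorphism $\pi_1X\to\Z$ with $t\mapsto 1$ and $c\mapsto 0$.
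\end{proof}

\section{A lemma of Wise}

The following is a special case of the omnipotence of free groups \cite[Theorem 3.5]{Wise}. The proof is an explicit version of Wise's, and a reader who knows his result may skip it. We use Marshall Hall's theorem in this form: an immersion of a circle into a rose lifts to an embedding in some finite cover \cite{Hall,Sta83}.

\begin{lemma}\label{l:wise}
Let $u,v$ be independent, cyclically reduced words in a finitely generated free group $F$. For every sufficiently divisible $n$, there is a finite quotient of $F$ in which $u$ and $v$ both have order $n$.
\end{lemma}
\begin{proof}
It suffices to find a finite $F$-set on which $u$ acts with order $n$ and $v^n$ acts trivially. We can then exchange the roles of $u$ and $v$, and take the disjoint union of the two $F$-sets.

Let $R$ be the rose for $F$. Apply Hall's theorem to $u^2$ and to $v^2$, and pass to a common finite regular cover $\widehat R$. Every elevation of $u$ or $v$ to $\widehat R$ is then an embedded circle of length at least two. Let $a$ and $b$ be the orders of $u$ and $v$ in the deck group, and fix an elevation $C$ of $u$, with consecutive edges $c_0,\dots,c_{\ell-1}$.

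Given a multiple $N$ of $\ell!$, let $\sigma_i$ be the involution of $\Z/\ell N$ that exchanges $j$ and $j+1$ whenever $j\equiv i\pmod\ell$. Let $\widetilde R$ be the cover of $\widehat R$ with fibre $\Z/\ell N$ whose holonomy is $\sigma_i$ along $c_i$ and trivial along the edges outside $C$. To go around $C$ is to apply $\sigma_0,\dots,\sigma_{\ell-1}$ in turn. This adds $\ell$ to each multiple of $\ell$, and sends each non-multiple to the preceding non-multiple, so it has order $(\ell-1)N$. Any other embedded circle omits some $c_i$. Its holonomy therefore preserves each block $\{j+1,\dots,j+\ell\}$ with $j\equiv i\pmod\ell$, and has order dividing $\ell!$.

By independence, no elevation of $v$ has image $C$. So, on the vertex set of $\widetilde R$, the element $u^a$ has order $(\ell-1)N$ and $v^{b\,\ell!}$ acts trivially. The order of $u$ is a multiple of $a$, and hence equals $a(\ell-1)N$. For any multiple $n$ of $ab(\ell-1)\,\ell!$, the choice $N=n/(a(\ell-1))$ gives the required $F$-set.
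\end{proof}

\section{Whitehead graphs}

The next lemma is a form of Whitehead's cut-vertex lemma \cite{Wh}. The proof by unfolding is as in \cite[\S2]{Wil18}; see also \cite{HW}.

\begin{lemma}\label{l:taut}
If a one-ended group $\Gamma$ is the fundamental group of a cylinder complex, then the complex can be chosen so that $w$ is taut.
\end{lemma}
\begin{proof}
In any cylinder complex $X$ for $\Gamma$, every edge $e$ of $G$ is crossed at least twice. Indeed, if $e$ is crossed exactly once then it is a free face of the only 2-cell, so $X$ collapses to a graph and $\Gamma$ is free. If $e$ is not crossed and does not separate $X$, then $\Z$ is a free factor of $\Gamma$. If $e$ is not crossed and separates $X$, then each side contains a cycle of $G$, by the condition on valences, and $\Gamma$ is a non-trivial free product. Each case contradicts one-endedness.

In particular, $G$ has no more edges than $S$. Keeping $S$ fixed, we may therefore choose $X$ so that $G$ has as many edges as possible. Suppose that deleting some vertex $e$ from $\Wh(x)$ leaves a disconnected graph. Partition the remaining vertices into non-empty sets $A$ and $B$ with no edge between them.

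Form a graph $G'$ by splitting $x$ into two vertices $x_A$ and $x_B$, at which the edges in $A$ and $B$ respectively start, and splitting $e$ into two edges $e_A$ and $e_B$, which start at $x_A$ and $x_B$ and both end at $\tau e$. (If $e$ is a loop and $\bar e\in A$, say, then both end at $x_A$.) All valences in $G'$ are at least two, and the fold $G'\to G$ that identifies $e_A$ with $e_B$ is a homotopy equivalence.

Each vertex $y$ of $S$ over $x$, viewed as an edge of $\Wh(x)$, meets exactly one of $A$ and $B$. Send $y$ to $x_A$ or $x_B$ accordingly, and send $s\in S_e$ to $e_A$ or $e_B$ according to the image of $\iota s$. This lifts $w$ to an immersion $S\to G'$. The resulting cylinder complex is homotopy equivalent to $X$ and has more edges, a contradiction.
\end{proof}

We now come to the main step.

\begin{proof}[Proof of Theorem \ref{t:local}]
Let $V$ be the space of mod 2 cycles in $\coprod_x\Wh(x)$. Explicitly, $V$ consists of the functions $z$ from the vertices of $S$ to $\Z/2$ such that
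\begin{equation}\label{e:cycle}
\sum_{s\in S_e}z(\iota s)=0\qquad\text{for every edge $e$ of $G$.}
\end{equation}
For each edge $e$, define linear maps $p_e,q_e:V\to(\Z/2)^{S_e}$ by
\[
p_e(z)(s)=z(\iota s),\qquad q_e(z)(s)=z(\tau s).
\]

We claim that the image of $p_e$ is the whole subspace of vectors with sum zero. This subspace contains the image by \eqref{e:cycle}, and is spanned by the indicator functions of pairs $\{s,s'\}\subseteq S_e$. Given such a pair, consider the edges $\iota s$ and $\iota s'$ of $\Wh(\iota e)$, which are incident at $e$. By tautness, their other endpoints are joined by a path that avoids $e$. The resulting cycle is mapped by $p_e$ to the indicator function of $\{s,s'\}$, and the claim follows.

Since $q_e(z)(s)=p_{\bar e}(z)(\bar s)$, the claim for $\bar e$ shows that $q_e$ has the same image as $p_e$. All non-empty fibres of these two linear maps therefore have the same finite cardinality. Hence there is a permutation $z\mapsto z\cdot e$ of $V$ with $q_e(z\cdot e)=p_e(z)$, that is,
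\begin{equation}\label{e:match}
(z\cdot e)(\tau s)=z(\iota s)\qquad\text{for all $z\in V$ and $s\in S_e$.}
\end{equation}
Choose such a permutation for one edge from each pair $\{e,\bar e\}$, and let the other act by its inverse; then \eqref{e:match} holds for both. This makes $V$ an $F$-set. Let $\widehat G$ be the corresponding cover, as in Section \ref{s:cyl}.

Colour a vertex $(y,z)$ of $\widehat S$ red if $z(y)=1$ and blue if $z(y)=0$. By \eqref{e:match}, the two ends of each edge of $\widehat S$ have the same colour, so we have coloured the elevations. The edges of $\widehat S$ over an edge $(e,z)$ of $\widehat G$ are the $(s,z)$ with $s\in S_e$, and their colours are the coordinates of $p_e(z)$.

Property 1 is now \eqref{e:cycle}. For property 2, write a given vertex of $S$ as $y=\iota s$, with $s\in S_e$. As $|S_e|\geq2$, the claim shows that the linear functional $z\mapsto z(y)$ is non-zero, so it takes the value 1 on exactly half of $V$. Finally, if $|S_e|\geq 3$, choose $z$ so that $p_e(z)$ is the indicator function of a pair. Then $(e,z)$ is crossed by both colours, which is property 3.
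\end{proof}

\section{Gluing}

\begin{proof}[Proof of Theorem \ref{t:main}]
The group $\Gamma$ is torsion-free, since its finite subgroups are conjugate into free vertex groups. By Grushko's theorem, a finitely generated non-free subgroup of $\Gamma$ has a finitely generated free factor that is freely indecomposable and not cyclic. By Stallings's theorem \cite{Sta68}, a finitely generated torsion-free group with these two properties is one-ended. So it suffices to show that $\Gamma$ is a closed surface group or has a finitely generated \emph{non-free} subgroup of infinite index.

By Lemmas \ref{l:reduce} and \ref{l:taut}, we may assume that $\Gamma=\pi_1X$, where $X$ is a cylinder complex and $w$ is taut. Suppose that every edge of $G$ is crossed exactly twice. Then each $\Wh(x)$ is a disjoint union of circles, and by tautness it is a single circle. Since $\Wh(x)$ is the link of $x$ in $X$, it follows that $X$ is a closed surface. We may therefore assume that some edge is crossed at least three times.

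Let $V$ be an $F$-set defining the cover of Theorem \ref{t:local}. By Lemmas \ref{l:indep} and \ref{l:wise}, there is a finite quotient $Q$ of $F$ in which $u_+$ and $u_-$ have the same order $n$, a multiple of $|V|!$. Let $\widehat G$ be the cover defined by the diagonal action of $F$ on $\Omega=V\times Q$. Every cycle of $u_\pm$ on $\Omega$ has length exactly $n$, so every elevation has degree $n$. Moreover, $\widehat G$ covers the graph defined by $V$, and the colouring pulls back with properties 1--3 intact.

By property 2, each of $S_+$ and $S_-$ has $|\Omega|/(2n)$ red elevations and $|\Omega|/(2n)$ blue ones. Pair red with red and blue with blue. This gives a finite cover $\widehat X\to X$ in which every cylinder is red or blue. By property 3, some edge $\hat e$ of $\widehat G$ is crossed by a cylinder of each colour. Delete the interior of a blue cylinder that crosses $\hat e$, and let $Y$ be the component of the remaining space that contains $\hat e$.

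The space $Y$ is a finite sub-graph of spaces of $\widehat X$, so it is aspherical and $H=\pi_1Y$ is a finitely generated subgroup of $\Gamma$ \cite{SW}. Now $\Gamma$ is not free, so it fixes no vertex of the Bass--Serre tree of $X$. The subgroup $H$ preserves a subtree that omits every edge lying over the deleted cylinder. By Lemma \ref{l:index}, $H$ has infinite index.

Finally, consider the sum of the 2-cells of the red cylinders in $Y$. It is non-zero, because a red cylinder crosses $\hat e$. Every red cylinder that crosses an edge of $Y$ lies in $Y$, so by property 1 this sum is a cycle mod 2. As $Y$ is aspherical and has no 3-cells,
\[
H_2(H;\Z/2)=H_2(Y;\Z/2)\neq0,
\]
and so $H$ is not free.
\end{proof}

\begin{remark}
Apart from finite generation, hyperbolicity was used only in Lemma \ref{l:indep}, whose conclusion is automatic when $G$ has two components. It cannot simply be dropped: the Baumslag--Solitar group $\langle a,t\mid tat^{-1}=a^2\rangle$ is one-ended, and all its finitely generated subgroups of infinite index are cyclic.
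\end{remark}

\end{document}
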